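# How Many Responses Does Nash Learning Keep? From the Condorcet Paradox to a Logarithmic Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nash learning from human feedback (NLHF) aims to preserve the diversity of human preferences that reward-based alignment loses. When $m$ labelers rank $n$ responses at random, its solution, the maximal lottery, is known to be mixed with high probability. We determine how many responses it keeps. Under impartial culture, with $m$ odd and $m/\log\log n\to\infty$, the support has size $(1+o(1))\kappa$ for an explicit $\kappa$, which moves from $\log n$ to $2\log n$ as $m$ passes $\log n$. For fixed $m\ge3$, the support has size $\Theta(\log n)$ under the Luce model and under more general models with correlated labelers. In this regime the solution has the limiting marginals of a Colonel Blotto equilibrium, and it never generates any labeler's favorite response. Finally, for fixed $n$ and $m\to\infty$, we find the exact limiting law of the solution, which extends Guilbaud's formula for the Condorcet paradox.

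## 1 Introduction

A large language model (LLM) that is fully optimized against a reward model collapses onto a response of maximal reward. NLHF (Munos et al., 2024) replaces the reward by a two-player game whose payoff is the pairwise preference itself. Its unregularized solution is the *maximal lottery* of Kreweras (1965) and Fishburn (1984); see Maura-Rivero et al. (2025).

Liu, Long, Shi, Su and Xiao (2025) gave a statistical argument for this approach. If a fixed panel of $m\ge3$ labelers ranks $n$ responses under a Luce model with bounded weights, a Condorcet winner is unlikely. In the absence of ties, NLHF then uses at least three responses. They also showed that the support lies in the Smith set, and raised the possibility that it includes every response. Berchenko and Liu (2026) have since proved that, under impartial culture with fixed odd $m$, the Smith set does contain all $n$ responses with high probability.

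Keeping three responses and keeping all $n$ are very different guarantees of diversity. This leaves the basic question:

> *How many responses does NLHF keep, and which ones?*

### 1.1 A Statistical Possibility

We show that the diversity of NLHF grows without bound. For fixed $m\geq 3$, two independent outputs of the aligned model coincide with probability $\Theta(1/\log n)$. For growing panels, we find the size of the support together with its leading constant.

### 1.2 A Statistical Impossibility

The growth is only logarithmic, however many labelers take part. Moreover, for fixed $m$, each labeler's top $n^{1-2/m-o(1)}$ responses all receive probability zero. NLHF therefore randomizes over a short list of compromises, and omits the responses that individual labelers like best.

**Summary of results.** Below, IC stands for impartial culture.

| Labelers | Model | Size of the support |
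|---|---|---|
| fixed $m\ge3$ | Luce, and more general | $\Theta(\log n)$ |
| odd, $\log\log n\ll m\ll\log n$ | IC | $(1+o(1))\log n$ |
| odd, $m\asymp\log n$ | IC | $(1+o(1))\kappa$, with $\kappa$ as in (1) |
| odd, $m\gg\log n$ | IC | $(2+o(1))\log n$ |
| any odd $m\ge 3$ | IC | $(\log n)^{1+o(1)}$ |
| $m\to\infty$, $n$ fixed | IC | exact limiting law |

### 1.3 Technical Contributions

Whether a response is a Condorcet winner depends on one row of the preference matrix. The support is instead the optimal basis of a random linear program with strongly dependent entries.

Our main tool is a change of variables that moves the supported responses within each labeler's scale without changing their order. Its Jacobian is explicit because the equilibrium equations sum to zero. This determines the expected positive margin of a fresh response against the equilibrium (Lemma 3.2). We then show that a positive margin is asymptotically exponential. Together, these facts give the probability that a fresh response wins, and hence the size of the support.

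For fixed $m$, we treat a response as an allocation of a budget of about $\log n$ among the labelers, and prove a stability estimate for the resulting Blotto game. For $m\to\infty$, we use a rotational symmetry that appears after adding one fictitious response.

### 1.4 Related Work

The closest results concern games with sign-symmetric payoffs. For a uniformly random tournament, the support has size about $n/2$ (Fisher and Reeves, 1995), and Brandl (2017) extended this to a broad class of symmetric games. Preferences that come from rankings lack this symmetry, and simulations by Brandl, Brandt and Stricker (2018) found very small supports. We know of no earlier determination of their order of growth. For fixed $m$, counting Pareto optimal responses gives an upper bound of order $(\log n)^{m-1}$ (Barndorff-Nielsen and Sobel, 1966).

Other work treats Condorcet winners (Sauermann, 2022) and dominating committees (Lin et al., 2026) among many random alternatives. Charikar, Ramakrishnan and Wang (2025) show that *approximate* maximal lotteries can have constant support. Shi et al. (2025) show that game-theoretic alignment cannot in general match a prescribed target policy.

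We borrow several ideas. The case $t=0$ of Lemma 3.2 is a version of the link between compression size and violation probability in Campi and Garatti (2023) and Last and Molchanov (2025). Our local analysis follows Bahadur and Ranga Rao (1960) and Stone (1965). The three-labeler measure in Lemma 4.1 is the hexagonal Blotto strategy of Borel and Ville (1938) and Gross and Wagner (1950). Uniqueness of equilibrium marginals in the exact Blotto game is due to Roberson (2006). The proof of Theorem 2.5 follows Brandl's argument, with rotations in place of sign changes.

Section 2 states the results. Sections 3 and 4 prove the two main theorems, and Section 5 discusses what remains open. The appendices contain the other proofs.

## 2 A Logarithmic Law for NLHF

### 2.1 Preliminaries

Each of $m$ labelers strictly ranks the responses $1,\dots,n$. Let $A_{ab}$ be the number who prefer $a$ to $b$, minus the number who prefer $b$ to $a$. The pairwise preference is $\mathcal P(a\succ b)=\frac12+A_{ab}/(2m)$. A *Nash solution* is a distribution $\pi$ attaining $\max_\pi\min_{\pi'}\mathcal P(\pi\succ\pi')$. Equivalently,
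$$(A\pi)_a\le0\quad\text{for all }a.$$
Equality then holds on the support of $\pi$. A skew-symmetric game with odd off-diagonal payoffs has a unique solution (Laffond, Laslier and Le Breton, 1997). Hence $\pi$ is unique when $m$ is odd.

We write $K=|\operatorname{supp}\pi|$ and $L=\log n$. The abbreviation w.h.p. means with probability tending to one as $n\to\infty$. Under *impartial culture*, the rankings are independent and uniform.

### 2.2 A Growing Number of Labelers

Let $Z(\vartheta)=\sinh(\vartheta/2)/(\vartheta/2)$. Define $\theta>0$ and $\kappa$ by
$$Z(\theta)^m=n,\qquad \kappa=m\left(\frac\theta2\coth\frac\theta2-1\right).\tag{1}$$
The ratio $\kappa/L=\theta(\log Z)'(\theta)/\log Z(\theta)$ lies in $[1,2]$, because $(\log Z)'$ is increasing and concave and vanishes at zero. The ratio tends to $1$ when $m/L\to0$, and to $2$ when $m/L\to\infty$.

**Theorem 2.1.** *Assume impartial culture. Let $m=m(n)$ be odd with $m/\log\log n\to\infty$. Then $K/\kappa\to1$ in probability.*

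There is no upper restriction on $m$.

### 2.3 A Fixed Number of Labelers

For $i\in\mathbb N_0^m$, write $|i|=\sum_ji_j$.

**Assumption 2.2.** The responses have independent level vectors $z_a\in\mathbb N_0^m$ with
$$C_0^{-1}e^{-|i|}\le\mathbb P(z_a=i)\le C_0e^{-|i|}\quad\text{for all }i.$$
Labeler $j$ prefers $a$ to $b$ whenever $z_{aj}>z_{bj}$, and orders responses of equal level in any way.

In the Luce model, labelers prefer smaller values of independent variables $U_{aj}\sim\operatorname{Exp}(\lambda_a)$. If the weights lie in a fixed compact subset of $(0,\infty)$, the assumption holds with $z_{aj}=\max(0,\lceil-\log U_{aj}\rceil)$. It also holds for correlated labelers, provided the score vectors are independent across responses and have densities on $[0,1]^m$ bounded above and below.

**Theorem 2.3.** *Fix $m\ge3$ and suppose Assumption 2.2 holds. There are $c,C>0$, depending only on $m$ and $C_0$, such that w.h.p. every Nash solution $\pi$ has the following properties.*

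1. *$c\log n\le1/\|\pi\|_2^2\le K\le C\log n$.*
2. *Let $r_j(a)$ be the position of $a$ in labeler $j$'s ranking, with $1$ the best. For each $j$ and $a\sim\pi$, the law of $\log r_j(a)/\log n$ is within Kolmogorov distance $C/\sqrt{\log n}$ of the uniform law on $[1-2/m,1]$.*
3. *Every $a\in\operatorname{supp}\pi$ has $r_j(a)\ge n^{1-2/m}e^{-C\sqrt{\log n}}$ for all $j$.*

In particular, the entropy of $\pi$ is $\log\log n+O(1)$. A cruder argument covers the range between the two theorems.

**Proposition 2.4.** *Assume impartial culture and $4\le m\le(\log L)^2$. For absolute constants $c,C>0$, w.h.p. every Nash solution satisfies*
$$cL/(m^2\log L)\le K\le Cm^3L\log L.$$

Combining the three results along subsequences, **$K=(\log n)^{1+o(1)}$ w.h.p. under impartial culture, for every sequence of odd $m\ge3$.**

### 2.4 The Exact Law for Large Populations

Let $g_0,\dots,g_n$ be independent standard normal variables. Let $\tau$ be the unique solution of
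$$\tau-g_0=\sum_{a=1}^n(g_a-\tau)_+ .$$

**Theorem 2.5.** *Assume impartial culture, fix $n$, and let $m\to\infty$. For any choice of Nash solution, $\pi$ and its support converge jointly in law to the vector*
$$\left(\frac{(g_a-\tau)_+}{\tau-g_0}\right)_{a=1}^n$$
*and its support, conditioned on $\#\{a\ge1:g_a>\tau\}$ being odd. This event has probability $1/2$. In particular, for odd $k$,*
$$\mathbb P(K=k)\to2v_k,$$
*where $v_k$ is the $k$-th conic intrinsic volume of the cone at a vertex of the regular $n$-simplex.*

Here $v_k$ is the probability that the projection of a standard Gaussian vector onto the cone lies in the relative interior of a $k$-dimensional face. For $n=3$, the vertex cone of a regular tetrahedron fills a fraction $0.04387\ldots$ of space. This recovers Guilbaud's (1952) probability $0.0877\ldots$ of the Condorcet paradox.

## 3 Proof of Theorem 2.1

Constants in this section are absolute. Since $\log Z(\vartheta)\asymp\vartheta\min(1,\vartheta)$, we have $m\theta\min(1,\theta)\asymp L$. Put $M=m\min(1,\theta)^2\asymp\min(m,L)$. Then
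$$M/\log L\to\infty,\qquad\theta=o(L),\qquad cL\le m\theta^2\le CL^2.\tag{2}$$

We generate the rankings from independent scores $x_{aj}\in I=[-\frac12,\frac12]$ with density $e^{-\theta x}/Z(\theta)$. Larger scores are preferred. With $s(x)=\sum_jx_j$, the score vector $x_a$ has law
$$d\mu=n^{-1}e^{-\theta s(x)}\,dx .$$
We write $\mu(f;E)=\int_Ef\,d\mu$ and $\pi(s)=\sum_b\pi_bs(x_b)$. Define
$$X_j(x)=\sum_b\pi_b\mathbf 1\{x_{bj}<x\}-\tfrac12,\qquad\psi(x)=\sum_jX_j(x_j).$$
A fresh response with scores $x$ has expected margin $2\psi(x)$ against $\pi$. Let
$$V=\mu(\psi>0),\quad B=-\mu(\psi),\quad\Lambda(t)=\log\mu(e^{t\psi}),\quad\varepsilon=\sup_{x\in I}\Big|\frac1m\sum_jX_j(x)-x\Big|.$$
Hoeffding's lemma and the identity $\mu(s)=-\kappa/\theta$ give
$$0\le\Lambda(t)+tB\le mt^2/8,\qquad|B-\kappa/\theta|\le m\varepsilon.\tag{3}$$

For a given $t$, define
$$g_j(x)=tX_j(x)-\theta x-t\int_IX_j,\qquad w_j=\log\int_Ie^{g_j},\qquad W=\sum_jw_j.$$
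Since $\int_Ig_j=0$, we have $w_j\ge0$. Under the tilted law $d\mu_t=e^{t\psi-\Lambda(t)}d\mu$, the coordinates are independent with densities $e^{g_j-w_j}$. Since $\int_IX_j=-\sum_b\pi_bx_{bj}$,
$$\Lambda(t)+L=W-t\pi(s).\tag{4}$$

**Lemma 3.1.** *Let $\vartheta=\vartheta(n)>0$ be deterministic and put $\ell(\vartheta)=m\log Z(\vartheta)$. W.h.p.,*

*(a) $|B|\le\sqrt{mL}$;*

*(b) $\theta\pi(s)\le\log L-m\varepsilon^2$;*

*(c) $\Lambda(t)\ge-\ell(\vartheta)+(t/\vartheta)\,(\ell(\vartheta)-L-\log L)$ for all $t\ge0$.*

*Proof.* (a) We have $B=\sum_b\pi_b\sum_j(U_{bj}-\frac12)$, where the quantiles $U_{bj}$ of the scores are independent and uniform. Apply Hoeffding's inequality to each $b$.

(b) Let $D(x)$ be the Kolmogorov distance between the empirical law of the $m$ coordinates of $x$ and the uniform law on $I$. Under Lebesgue measure, $\{D>r\}$ has measure at most $2e^{-2mr^2}$ (Massart, 1990). Thus $\int e^{mD^2}dx\le3$. The expected number of responses with $\theta s+mD^2>\log L$ is therefore at most $3/L$. If there is none, average over $\pi$ and use $\varepsilon^2\le\pi(D^2)$.

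(c) Transform the scores monotonically so that they have density $e^{-\vartheta x}/Z(\vartheta)$, and let $s'$ be their new sum. This does not change $\Lambda$. Since $\mathbb Ee^{\vartheta s'}=e^{-\ell(\vartheta)}$, w.h.p. every response has $\vartheta s'\le L+\log L-\ell(\vartheta)$. The computation leading to (4) gives $\Lambda(t)\ge-\ell(\vartheta)-t\pi(s')$. ∎

By (2), (3) and part (a), w.h.p. $|\Lambda(t)|\le CL^2$ for all $|t|\le\theta$.

### Step 1. A change of variables

Define
$$\Psi(\alpha,t)=\alpha K-\Lambda(t)-n\,\mu\big(e^{\alpha+t\psi}-1;\ \psi>0\big).$$

**Lemma 3.2.** *Let $t\in[-\theta,\theta]$ and $N\ge L$ be deterministic. W.h.p., if $K\le N$, then $\Psi(\alpha,t)\le5\log N$ for all $|\alpha|\le1$.*

*Proof.* Let $\mathcal Y_k$ be the set of $k$-tuples of score vectors whose own game has a fully supported solution. Such a tuple determines $\psi$, $V$, $\Lambda$ and $\Psi$. By uniqueness, it is the support of $\pi$ exactly when all the other responses have $\psi\le0$. So the support, listed in random order, has density $\binom nk(1-V)^{n-k}$ on $\mathcal Y_k$ with respect to $\mu^{\otimes k}$. Averaging over a Poisson number of responses with mean $\lambda$ gives
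$$\sum_{k\ge1}\frac{\lambda^k}{k!}\int_{\mathcal Y_k}e^{-\lambda V}\,d\mu^{\otimes k}\le1.\tag{5}$$

For labeler $j$, the $k$ scores cut $I$ into $k+1$ gaps. Let $p_{j,0},\dots,p_{j,k}$ be their probabilities, and let $f_{j,i}$ be the value of $X_j$ on gap $i$. Membership in $\mathcal Y_k$ and the numbers $f_{j,i}$ depend only on the $m$ orderings of the tuple. Given these orderings, the vectors $p_j$ are independent and uniform on the simplex under $\mu^{\otimes k}$.

If $b$ is the $i$-th lowest response for labeler $j$, that labeler contributes $f_{j,i-1}+f_{j,i}$ to $(A\pi)_b$. Also $f_{j,0}+f_{j,k}=0$. Summing the equations $(A\pi)_b=0$ over the tuple gives
$$\sum_{j,i}f_{j,i}=0.\tag{6}$$

Keep the orderings fixed and substitute
$$p'_{j,i}=\frac{p_{j,i}e^{tf_{j,i}}}{\sum_hp_{j,h}e^{tf_{j,h}}}.$$
This is a bijection of the product of simplices. Its Jacobian is $\prod_{j,i}(p'_{j,i}/p_{j,i})$, which equals $e^{-(k+1)\Lambda(t)}$ by (6). It replaces $V$ by $e^{-\Lambda(t)}\mu(e^{t\psi};\psi>0)$. With $\lambda=ne^\zeta$, inequality (5) becomes
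$$\sum_{k\ge1}\frac{n^k}{k!}\int_{\mathcal Y_k}e^{-nV}e^{\Psi(\zeta-\Lambda(t),\,t)}\,d\mu^{\otimes k}\le1.$$

The function $(1-V)^{n-k}e^{nV}$ is largest at $V=k/n$. Stirling's bounds then give
$$\binom nk(1-V)^{n-k}\le e\sqrt{\frac n{n-k+1}}\,\frac{n^k}{k!}e^{-nV}\le e\sqrt k\,\frac{n^k}{k!}e^{-nV}.$$
Hence $\mathbb E[K^{-1/2}e^{\Psi(\zeta-\Lambda(t),t)}]\le e$ for each $\zeta$.

Apply Markov's inequality at the $O(N^3)$ points $\zeta\in N^{-1}\mathbb Z$ with $|\zeta|\le CL^2$. W.h.p., if $K\le N$, then $\Psi(\zeta-\Lambda(t),t)\le4\log N$ at all of them. Given $\alpha$, choose such a point with $\zeta-\Lambda(t)\in[\alpha-1/N,\alpha]$. Lowering $\alpha$ by at most $1/N$ lowers $\Psi$ by at most $K/N\le1$. ∎

Taking $N=n$, $\alpha=0$ and $t=-\theta$ gives
$$\mu(\psi\ge1/\theta)\le CL^2/n.\tag{7}$$
We use Lemmas 3.1 and 3.2 for a bounded number of deterministic parameter choices. From now on we argue along an arbitrary sequence of realizations for which their conclusions hold.

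### Step 2. The equilibrium is nearly uniform

**Lemma 3.3.** *There is $t$ with $t/\theta\to1$, $\mu_t(\psi)=o(\sqrt m)$ and $W+m\varepsilon^2\le C\log L$.*

*Proof.* Let $Y$ be a sum of at most $m$ independent variables with values in $I$. For $r\ge10$,
$$\mathbb P(|Y-\mathbb EY|\le r)\ge c\min(1,r/\sqrt m).\tag{8}$$
This follows from Chebyshev's inequality if the standard deviation is at most $r/2$, and from the Berry–Esseen theorem otherwise.

Put $r=10\max(1,1/\theta)$ and $y_0=r+1/\theta$. By (2), $y_0=o(\sqrt m)$ and $\theta y_0=o(L)$. Let $t$ maximize $ty_0-\Lambda(t)$ over $t\ge0$. The maximum exists because $\psi=m/2$ has positive probability. We have $\mu_t(\psi)\ge y_0$, with equality if $t>0$. Applying (8) under $\mu_t$ gives
$$\mu(\psi\ge1/\theta)\ge cL^{-1/2}e^{\Lambda(t)-t(y_0+r)}.$$

By maximality, $\Lambda(t)\le ty_0$. Convexity gives $\ell(2\theta)\ge2L$, so Lemma 3.1(c) with $\vartheta=2\theta$ yields $t\le5\theta$. Now (7) implies
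$$\Lambda(t)+L\le C(\theta+\log L).\tag{9}$$

Next take $\vartheta=(1\pm\delta)\theta$, where $\delta^2=(\theta+\log L)/L\to0$. Convexity gives $\pm(\ell(\vartheta)-L)\ge\delta L$. By Lemma 3.1(c) and (9),
$$(t/\vartheta-1)(\ell(\vartheta)-L)\le C\delta^2L.$$
The two signs show that $t/\theta\to1$. In particular $t>0$, so $\mu_t(\psi)=y_0$. By (4) and Lemma 3.1(b),
$$W+\tfrac12m\varepsilon^2\le\Lambda(t)+L+2\log L.\tag{10}$$
If $\theta\le\log L$, then (9) and (10) finish the proof.

Suppose $\theta>\log L$. Then $m\le CL$ and $y_0\le11$. By (4), (9) and Lemma 3.1(b), $W\le C\theta$ and $|\pi(s)|\le C$. We improve (9) by using a few labelers to steer $\psi$ just above zero.

The numbers $\mu_t(X_j)$ lie in $I$ and have bounded sum, and the same holds for $\int_IX_j$. Let $k=1000$. By the inequalities of Chebyshev and Markov, a random $k$-set $J$ of labelers satisfies, with positive probability,
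$$\Big|\sum_J\mu_t(X_j)\Big|\le64,\qquad\Big|\sum_J\int_IX_j\Big|\le64,\qquad\sum_Jw_j\le\frac{2kW}m.$$
Fix such a set. Put
$$H=1+\sum_Jw_j=o(\theta),\quad c_J=t\sum_J\int_IX_j,\quad s_J=\sum_Jx_j,\quad g_J=\sum_Jg_j(x_j),\quad Y=\sum_{j\notin J}X_j(x_j).$$
Then $t\psi=tY+c_J+\theta s_J+g_J$. By (8), $\mu_t(|Y|\le85)\ge cL^{-1/2}$. By Jensen's inequality,
$$\int|g_j|=2\int(g_j)_+\le2\int\log(1+e^{g_j})\le2(w_j+1).$$

Condition on $Y=v$ with $|v|\le85$. Set $h=2-tv-c_J+C_1H$ for a large constant $C_1$. For large $n$ we have $|h|+1\le k\theta/4$. So the slab $\{h\le\theta s_J\le h+1\}\subset I^J$ has volume at least $c/\theta$.

Given one coordinate, $s_J$ has Lebesgue density at most one. The integral of $|g_J|$ over the slab is therefore at most $CH/\theta$. If $C_1$ is large, $g_J\ge-C_1H$ on at least half of the slab. There $t\psi\ge2$, so $\psi\ge1/\theta$. Consequently,
$$\mu(\psi\ge1/\theta\mid Y=v)\ge\frac c\theta Z(\theta)^{-k}e^{-h}\ge\frac c\theta e^{-CH}e^{tv}\,\mu\big(e^{t\sum_JX_j}\big).$$
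The last step uses $\mu(e^{t\sum_JX_j})=Z(\theta)^{-k}e^{c_J+H-1}$.

Integrating over $|v|\le85$ gives $\mu(\psi\ge1/\theta)\ge cL^{-2}e^{\Lambda(t)-CH}$. By (7),
$$\Lambda(t)+L\le C\log L+CW/m.$$
Substitute this into (10) and absorb the last term, using $m\to\infty$. ∎

### Step 3. A positive margin is exponential

**Lemma 3.4.** *Let $t$ be as in Lemma 3.3. For every piecewise continuous $f$ with $|f(y)|\le Ce^{y/2}$,*
$$\mu\big(f(t\psi)\mid\psi>0\big)\to\int_0^\infty f(y)e^{-y}\,dy .$$

*Proof.* At least half of the labelers have $w_j\le2W/m\le\eta^2\min(1,\theta)^2$, where $\eta^2=C(\log L)/M\to0$. For these labelers, $\int(e^{g_j}-1-g_j)=e^{w_j}-1\le2w_j$. Since $e^g-1-g\ge c\min(g^2,|g|)$,
$$\int|g_j|+\int|e^{g_j-w_j}-1|\le C\eta\min(1,\theta).$$
Up to an additive constant, $X_j(x)=(\theta x+g_j(x))/t$. Its characteristic function $\phi_j$ under $\mu_t$ therefore satisfies
$$|\phi_j(\omega)|\le\left|\frac{\sin(\omega\theta/2t)}{\omega\theta/2t}\right|+C\eta\left(1+\frac{|\omega|}{\max(1,\theta)}\right).$$

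Fix $T$. For large $n$, we get $|\phi_j(\omega)|\le1-c$ when $1\le|\omega|\le\max(1,Tt)$. The case $\omega=1$ gives $\operatorname{Var}_{\mu_t}X_j\ge c$. Since $X_j\in I$, it follows that $|\phi_j(\omega)|\le e^{-c\omega^2}$ for $|\omega|\le1$. Thus $\sigma^2=\operatorname{Var}_{\mu_t}\psi\asymp m$, and $t\sigma\to\infty$ by (2).

Let $\varphi$ be continuous and integrable, with $\hat\varphi$ supported in $[-T,T]$. By Fourier inversion, $t\sigma\mu_t(\varphi(t\psi))$ is a fixed multiple of
$$\sigma\int\hat\varphi(\omega/t)\,\mu_t(e^{\mathrm i\omega\psi})\,d\omega .$$
The range $1\le|\omega|\le Tt$ contributes $O(L\sqrt m\,e^{-cm})=o(1)$. On $|\omega|\le1$, rescale $\omega$ by $\sigma$. The central limit theorem, $\mu_t(\psi)=o(\sigma)$ and dominated convergence give
$$t\sigma\mu_t(\varphi(t\psi))\to c_0\int\varphi,$$
where $c_0$ is the standard normal density at zero. The same estimates bound the left side uniformly over translates of $\varphi$.

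The indicator of a bounded interval lies between two such functions whose integrals differ by $O(1/T)$ (Selberg's functions; see Vaaler, 1985). So the limit holds for these indicators, with a uniform bound over all unit intervals. It therefore holds for $\varphi(y)=f(y)e^{-y}\mathbf 1\{y>0\}$. Finally, use $d\mu=e^{\Lambda(t)-t\psi}d\mu_t$ and divide by the case $f=1$. ∎

### Step 4. Conclusion

Lemma 3.4 and (7) give $nV\le CL^2$. The bound $\Psi(1,0)\le5L$ then gives $K\le L^3$. We may now use Lemma 3.2 with $N=L^3$.

By (3) and Lemma 3.3,
$$B=(1+o(1))\kappa/\theta\asymp m\min(1,\theta).$$
Choose $\delta\to0$ with $\delta M/\log L\to\infty$, and put $\tau=\delta\min(1,\theta)$. Then $\tau B\asymp\delta M$ and $m\tau^2=\delta^2M$. So (3) gives $\Lambda(\pm\tau)=\mp(1+o(1))\tau B$. Since $\tau/t\to0$, Lemma 3.4 and Taylor's formula give
$$\mu(e^{\pm\tau\psi}-1;\psi>0)=\pm(1+o(1))V\tau/t.$$
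The two inequalities $\Psi(0,\pm\tau)\le15\log L=o(\tau B)$ now imply
$$nV=(1+o(1))tB=(1+o(1))\kappa.$$
Finally, the inequalities $\Psi(\pm\delta,0)\le15\log L$ read
$$\pm\delta K\le nV(e^{\pm\delta}-1)+15\log L.$$
As $\log L=o(\delta\kappa)$, we conclude that $K=(1+o(1))\kappa$. ∎

## 4 Proof of Theorem 2.3

Constants in this section depend only on $m$ and $C_0$. Put
$$q=\frac2m\big(L+(m-2)\log L\big),\qquad\xi(i)=|i|-\frac{mq}2,\qquad\nu(E)=L^{2-m}\sum_{i\in E}e^{-\xi(i)}.$$
The number $N(E)$ of responses with $z_a\in E$ has mean $\asymp\nu(E)$. Also $\mathbb P(N(E)=0)\le e^{-c\nu(E)}$.

For a Nash solution $\pi$, define $F_j(y)=\pi(z_j<y)$ and $\psi(y)=\sum_jF_j(y_j)-m/2$. The equilibrium conditions give
$$\psi(z_a)\le0\ \text{ for all }a,\qquad\psi(z_b+\mathbf1)>0\ \text{ for }b\in\operatorname{supp}\pi.\tag{11}$$
Define $\tilde\psi$ in the same way from $\tilde F_j=\lfloor LF_j\rfloor/L$, so that $\psi-m/L<\tilde\psi\le\psi$. W.h.p. the following hold.

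- **(E1)** All levels are at most $2L$, all responses have $\xi(z_a)\le2\log L$, and $\sum_a\xi(z_a)_+^2\le CL$.
- **(E2)** Every $i\in\mathbb N_0^m$ with $\xi(i)\le-m\log L$ equals some $z_a$.
- **(E3)** Every Nash solution has $\nu(\tilde\psi>0)\le CL$.

For (E1), use first moments for the maxima. The sum has mean and variance $O(L)$. For (E2), each of the $O(L^m)$ vectors has $\nu(\{i\})\ge L^2$. For (E3), the set $\{\tilde\psi>0\}$ contains no response. On (E1), monotonicity leaves only $e^{O(L)}$ possibilities for $(\tilde F_j)$, so a union bound applies.

The next two lemmas are proved in Appendix A.

**Lemma 4.1.** *There is a probability measure $\rho$ on $\Sigma=\{x\in[0,1]^m:\sum_jx_j=m/2\}$ with bounded density and uniform marginals that has the following property. For any $f_1,\dots,f_m\in L^1[0,1]$, there are $\alpha_j,\beta$ with $\sum_j\alpha_j+\beta m/2=0$ and*
$$\sum_j\int_0^1|f_j(x)-\alpha_j-\beta x|\,dx\le C\int\Big|\sum_jf_j(x_j)\Big|\,d\rho.$$

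**Lemma 4.2.** *Let $E\subset\{1,2,\dots\}^m$ be deterministic with $\nu(E)\le Q$. Let $\mathcal R$ be a deterministic class of subsets of $E$ with VC dimension at most $d$, where $1\le d\le Q$. Then*
$$\mathbb P\big(\exists R\in\mathcal R:\ N(R)=0,\ N(R-\mathbf1)\ge h\big)\le2(CQ/d)^de^{-ch}.$$

### Step 1. An approximate Blotto equilibrium

Define $\delta>0$ by
$$(L\delta)^2=1+L\sum_{j,i}\pi(z_j=i)^2.$$
Then $1/L\le\delta\le CL^{-1/2}$ and $\|\pi\|_2^2\le L\delta^2$.

For $x\in\Sigma$, let $T(x)$ be the least integer $r\ge0$ with $\psi(qx-r\mathbf1)\le m/L$. If $T(x)>r$, the vector with coordinates $i_j=\max(0,\lceil qx_j-r\rceil)$ has $\tilde\psi(i)>0$. Some coordinate is positive, so $\xi(i)\le m-r$. By (E3), there are at most $CL^{m-1}e^{-r}$ such vectors. Each arises from a set of $\rho$-measure at most $C((r+1)/L)^{m-1}$. Thus
$$\rho(T>r)\le C(r+1)^{m-1}e^{-r}.$$

Telescoping gives
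$$\psi(qx)_+\le\frac mL+\sum_j\sum_{r\ge0}\mathbf1\{T(x)>r\}\,\big[F_j(qx_j-r)-F_j(qx_j-r-1)\big].$$
Each bracket has $L^2(\rho)$ norm at most $C\delta$. By the Cauchy–Schwarz inequality, $\int\psi(qx)_+d\rho\le C\delta$.

Since the marginals of $\rho$ are uniform,
$$q\int\psi(qx)\,d\rho=\sum_j\pi\big((z_j-q)_+\big)-\pi(\xi).$$
By (E1), $\pi(\xi)\le C\sqrt L\|\pi\|_2\le CL\delta$. Therefore
$$\int|\psi(qx)|\,d\rho\le C\delta,\qquad\pi\big((z_j-q)_+\big)\le CL\delta.\tag{12}$$

### Step 2. Uniform marginals and the lower bound

Lemma 4.1 gives $\alpha_j,\beta$ with $\sum_j\alpha_j+\beta m/2=m/2$ and
$$\int_0^1|F_j(qx)-\alpha_j-\beta x|\,dx\le C\delta.\tag{13}$$
These coefficients are bounded. Since $F_j$ is monotone, the integrand is at most $C\sqrt\delta$ on $[\sqrt\delta,1-\sqrt\delta]$. In particular, $\alpha_j+\beta\le1+C\sqrt\delta$.

For the reverse bound, take $x_j=1+\sqrt\delta$ and give every other coordinate the value $(m/2-1-2\sqrt\delta)/(m-1)$. By (E2) and (11), $\psi(qx)\le0$. By (12), $F_j(qx_j)\ge1-C\sqrt\delta$. Inserting the affine approximations of the other terms gives $\alpha_j+\beta\ge1-C\sqrt\delta$.

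Summing over $j$, we find $\beta=1+O(\sqrt\delta)$, and then $\alpha_j=O(\sqrt\delta)$. Hence
$$\sup_{x\ge0}|F_j(qx)-\min(x,1)|\le C\sqrt\delta.\tag{14}$$

Let $G$ be the quantile function of $\min(z_j/q,1)$ under $\pi$, and let $J=[0,1]\cap[\alpha_j,\alpha_j+\beta]$. Computing the area in (13) by horizontal slices gives
$$\int_J|G(v)-(v-\alpha_j)/\beta|\,dv\le C\delta.$$
The function $G$ is constant on disjoint intervals of lengths $\pi(z_j=i)$. A portion of length $u$ inside $J$ contributes at least $u^2/(4\beta)$ to this integral. The portions outside $J$ have total length $O(\sqrt\delta)$. So $\sum_i\pi(z_j=i)^2\le C\delta$.

It follows that $(L\delta)^2\le1+CL\delta$, and therefore $\delta\le C/L$. This proves $\|\pi\|_2^2\le C/L$. The inequality $1/\|\pi\|_2^2\le K$ is Cauchy–Schwarz.

Now let $b\in\operatorname{supp}\pi$ and $i=z_b+\mathbf1$. By (11) and (14), $\sum_j\min(i_j,q)\ge mq/2-C\sqrt L$. Together with (E1), this gives
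$$\max_ji_j\le q':=q+C\sqrt L,\qquad\min_ji_j\le0.6q.\tag{15}$$
By Chernoff's bound, w.h.p. $\#\{a:z_{aj}\ge k\}\asymp ne^{-k}$ for all $j$ and all integers $0\le k\le q'$. So $\log r_j(b)=L-z_{bj}+O(1)$ on the support. Parts 2 and 3 now follow from (14) and (15).

### Step 3. The upper bound

We must also count responses of very small probability. We group them by how flat the functions $F_j$ are near their levels.

Let $T_j(i)$ be the least $r\ge1$ with $\tilde F_j(i+r)\ge\tilde F_j(i)+m/L$, or $\infty$ if there is none. By (14), $T_j(i)\le C\sqrt L$ for $i\le0.6q$. For $T=1,2,4,\dots$, put
$$P_j(T)=\{1\le i\le q':T_j(i)\ge T\},\qquad d_T=\sum_j|P_j(T)|.$$
All sums over $T$ below run over powers of two up to $C\sqrt L$.

Let $\Delta_j(i)=L(F_j(i)-\alpha_j-\beta i/q)$. By (13), $\sum_{1\le i\le q}|\Delta_j(i)|\le CL$. If $i\in P_j(T)$, $i+T\le q$ and $T$ exceeds a constant, then $\Delta_j(i)-\Delta_j(i+T-1)\ge T/2$. For such $T$,
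$$|P_j(T)|\le2\#\{1\le i\le q:|\Delta_j(i)|\ge T/4\}+T+C\sqrt L.$$
For smaller $T$, use $d_T\le CL$. Multiplying by $T$ and summing gives
$$\sum_TTd_T\le CL.\tag{16}$$

Define
$$E_T=\Big\{i\in\prod_jP_j(T):\ \tilde\psi(i)>-m/L,\ \min_jT_j(i_j)<2T\Big\}.$$
By (11) and (15), for each $b\in\operatorname{supp}\pi$ the vector $z_b+\mathbf1$ lies in some set $R_T=E_T\cap\{\psi>0\}$. Also $N(R_T)=0$.

Every point of $E_T$ enters $\{\tilde\psi>0\}$ when a suitable coordinate is raised by $2T$. So (E3) gives $\nu(E_T)\le Ce^{2T}L$.

The set $E_T$ is determined by the sets $P_j(T)$, their subsets $P_j(2T)$, and the monotone values of $\tilde F_j$ on $P_j(T)$. For $d_T=d\ge1$, there are at most $(CL/d)^d$ possibilities. Given these data, $R_T$ is the positivity set of a function $\sum_jf_j(i_j)$. These functions form a space of dimension at most $d$, so their positivity sets have VC dimension at most $d$.

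Apply Lemma 4.2 with $Q=Ce^{2T}L$. Take a union bound over $T$, over $d$, and over all possible data with $\nu(E_T)\le Q$. W.h.p., for every Nash solution and every $T$ with $d_T\geq 1$,
$$N(R_T-\mathbf1)\le C\big(Td_T+d_T\log(CL/d_T)+\log L\big).$$
The first terms sum to $O(L)$ by (16). Since $d_T\le CL/T$, the second terms sum to at most $CL\sum_TT^{-1}\log(CT)=O(L)$. The last terms sum to $O(\log^2L)$. Hence $K\le CL$. ∎

## 5 Discussion

In the standard random models, NLHF avoids collapse but keeps only logarithmically many responses. Under impartial culture, passing from a moderate panel to an arbitrarily large one asymptotically doubles the support. The Smith set, which can contain every response, says little about what the aligned model generates. These conclusions concern the unregularized equilibrium. A positive KL penalty retains the support of the reference model, and it would be useful to describe the transition between the two cases.

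Some sharp constants remain open. We conjecture that $K/\log n\to1$ for each fixed odd $m\ge3$ under impartial culture, but prove only the order of growth. When $m\to\infty$ with $m=O(\log\log n)$, our bounds lose powers of $\log\log n$. Theorem 2.1 also uses odd $m$, through uniqueness. Finally, a large panel can detect unequal Luce weights, so Theorem 2.3 should not be expected to hold unchanged when $m$ grows.

## Appendix A. Proofs of the Lemmas in Section 4

### A.1 Proof of Lemma 4.1

We construct $\rho$ on the zero-sum vectors of $[-1,1]^m$ and then rescale. For $m=3$, take the density $\frac12\max_j|x_j|$ with respect to $dx_1dx_2$. Its marginal density at $x$ is $\frac12(x^2+(1-x^2))=\frac12$.

To pass from $m-1$ coordinates to $m$, replace the last coordinate $x$ by the first two coordinates of a sample from the three-coordinate law, conditioned on its third coordinate being $-x$. Then permute the coordinates at random. The marginals stay uniform and the density stays bounded. The density also stays positive almost everywhere, because merging a largest and a smallest coordinate of a zero-sum vector gives a value in $[-1,1]$.

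On $m$-tuples of functions, define
$$(\mathcal Kf)_j(x)=\sum_{k\ne j}\mathbb E_\rho[f_k(x_k)\mid x_j=x].$$
Since $m\ge3$, each pair of coordinates has a bounded joint density. So $\mathcal K$ maps $L^1$ boundedly into $L^\infty$ and is compact on $L^2$.

We have $\langle g,g+\mathcal Kg\rangle=\int(\sum_jg_j(x_j))^2d\rho$. Thus the null space $\mathcal N$ of $\mathrm{Id}+\mathcal K$ consists of the tuples with $\sum_jg_j(x_j)=0$ almost everywhere on $\Sigma$. Differentiating along $\Sigma$ in the sense of distributions gives $g_j'(x_j)=g_k'(x_k)$. These two coordinates vary independently, so all the derivatives equal one constant. Hence $\mathcal N$ consists of the affine tuples in the statement.

Put $u=f+\mathcal Kf$. Its components are conditional expectations of $\sum_jf_j(x_j)$, so $\|u\|_1\le m\int|\sum_jf_j|\,d\rho$. The bounded tuple $f-u=-\mathcal Kf$ satisfies $(\mathrm{Id}+\mathcal K)(f-u)=-\mathcal Ku$. By the Fredholm alternative, its $L^2$ distance from $\mathcal N$ is at most $C\|\mathcal Ku\|_2\le C\|u\|_1$. Adding back $u$ proves the lemma. ∎

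### A.2 Proof of Lemma 4.2

We adapt the symmetrization argument of Vapnik and Chervonenkis (1971). Toss an independent fair coin for each response. If it shows heads and all coordinates of $z_a$ are positive, *move* the response to $z_a'=z_a-\mathbf1$. Otherwise set $z_a'=z_a$. By Assumption 2.2, conditionally on all the $z_a'$, the responses were moved independently, each with probability at least $c$.

Suppose $N(R)=0$ and $N(R-\mathbf1)\ge h$. With conditional probability at least $1/2$, at least $h/2$ of the $z'_a$ lie in $R-\mathbf1$. None of these responses was moved, because $N(R)=0$.

Now condition on the $z_a'$, and let $N'$ count those in $E-\mathbf1$. By Sauer's lemma, the sets $R-\mathbf1$ have at most $(e(N'+d)/d)^d$ traces on them. A trace with at least $h/2$ responses is entirely unmoved with probability at most $e^{-ch}$.

Finally, $N'$ is a sum of independent indicators with mean at most $CQ$. Thus $\|N'\|_d\le\mathbb EN'+d\le CQ$. Taking expectations completes the proof. ∎

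## Appendix B. Proof of Proposition 2.4

Generate the rankings from independent standard exponential scores $z_{aj}$, with larger scores preferred. By exponential and gamma tail bounds, w.h.p. all responses have $z_{aj}\le2L$ and $|z_a|\le L+2m\log L$.

**Upper bound.** Round the scores down to multiples of $1/m$, and let $\mathcal G$ be the corresponding grid in $[0,3L]^m$. The set
$$R=\Big\{i\in\mathcal G:\sum_j\pi(z_j<i_j)>m/2\Big\}$$
contains no rounded response. Every rounded response in the support lies in $R-\mathbf1/m$.

The possible sets $R$ form a class of VC dimension at most $4m^2L$ on at most $(4mL)^m$ points. So there are at most $e^H$ of them, where $H=Cm^3L\log L$. W.h.p., each one with expected count at least $2H$ is occupied. For each of the others, $R-\mathbf1/m$ has expected count at most $2eH$. Chernoff's bound and a union bound give $K\le CH$.

**Lower bound.** W.h.p., every $w\in[0,\infty)^m$ with $|w|\le L-3m\log L$ is exceeded in all coordinates by some response. To see this, round $w$ up to an integer vector. This gives at most $(L+1)^m$ orthants, each with expected count at least $L^{2m}$. The equilibrium condition then implies
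$$\sum_j\pi(z_j\le w_j)>m/2\quad\Longrightarrow\quad|w|>L-3m\log L.\tag{17}$$

Relabel the labelers so that $\pi(z_1)\ge\pi(|z|)/m$. Choose uniform variables $v_1,\dots,v_m$ on $[0,1]$ with sum $m/2$, such that $v_1$ and $v_m$ are independent. This is possible for $m\ge4$: use independent pairs $(v,1-v)$, together with one triple from Lemma 4.1 if $m$ is odd.

Let $G_j$ be the quantile function of $z_j$ under $\pi$, extended by zero to arguments $v\le 0$. The variable
$$\gamma=\pi(z_m\le G_m(v_m))-v_m$$
is almost surely positive, has mean $\|\pi\|_2^2/2$, and is independent of $v_1$. Put $w_1=G_1(v_1-\gamma/2)$ and $w_j=G_j(v_j)$ for $j>1$. Then the hypothesis of (17) holds almost surely. Since $G_1$ is nondecreasing, $\mathbb E[w_1\mid\gamma]\le(1-\gamma/2)\pi(z_1)$. Therefore
$$L-3m\log L\le\mathbb E|w|\le(L+2m\log L)\left(1-\frac{\|\pi\|_2^2}{4m}\right).$$
This gives $1/K\le\|\pi\|_2^2\le20m^2(\log L)/L$. ∎

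## Appendix C. Proof of Theorem 2.5

Let $\Gamma$ be a skew-symmetric matrix indexed by $0,\dots,n$, with independent standard normal entries above the diagonal. Put $d_a=e_a-e_0$. The vectors $d_1,\dots,d_n$ generate the cone at a vertex of a regular $n$-simplex.

One labeler's comparison signs have variance $1$. The pairs $(a,b)$ and $(a,c)$ have covariance $1/3$, and disjoint pairs have covariance $0$ (see Harrison-Trainor, 2020). By the central limit theorem, $\sqrt{3/m}\,A$ converges in law to the matrix with entries
$$\Gamma_{ab}+\Gamma_{b0}+\Gamma_{0a}=\langle d_a,\Gamma d_b\rangle.$$
This matrix has a density on the space of skew-symmetric matrices. By Brandl (2017), such a game almost surely has a unique solution, and the equilibrium inequalities are strict outside its support. At such a matrix, every selection of solutions is continuous and the support is locally constant. It therefore suffices to solve the limiting game.

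For a nonempty set $S$ of responses, let $E_S$ be the span of $\{d_a:a\in S\}$. Let $F_S$ consist of the combinations of these vectors with strictly positive coefficients, and put
$$N_S=\{w\in E_S^\perp:\langle w,d_a\rangle\le0\text{ for all }a\}.$$
A distribution $\pi$ with support $S$ is a solution exactly when $v=\sum_a\pi_ad_a$ satisfies $\Gamma v\in N_S$.

The law of $\Gamma$ is invariant under orthogonal conjugation, so we may use an orthonormal basis adapted to $E_S\oplus E_S^\perp$. If $|S|$ is even, the diagonal block on $E_S$ is almost surely invertible, and $S$ is not the support. If $|S|$ is odd, the kernel of this block is a uniformly random line in $E_S$. The off-diagonal block is independent of it. So for a unit vector $v$ on that line, $\Gamma v$ is an independent standard Gaussian vector in $E_S^\perp$.

Decompose $g=(g_0,\dots,g_n)$ as $g_S+g_S^\perp$. A line has two directions, and at most one lies in $F_S$. Thus, for odd $|S|$,
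$$\mathbb P(\operatorname{supp}\pi=S,\ \pi\in\cdot\,)=2\,\mathbb P\big(g_S\in F_S,\ g_S^\perp\in N_S,\ \hat\alpha\in\cdot\,\big),\tag{18}$$
where $g_S=\sum_a\alpha_ad_a$ and $\hat\alpha=\alpha/\sum_a\alpha_a$.

The first two conditions on the right say that $g$ projects onto the relative interior of the face $F_S$ of the cone. In coordinates, they say that $g_S^\perp$ takes a common value $\tau$ on $S\cup\{0\}$ and is at most $\tau$ elsewhere, and that $\alpha_a>0$ on $S$. Equivalently,
$$\alpha_a=(g_a-\tau)_+,\qquad\sum_a\alpha_a=\tau-g_0,\qquad S=\{a\ge1:g_a>\tau\}.$$
Summing (18) over odd sets $S$ proves all the assertions. ∎
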